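\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\tolaw}{\overset{\text{law}}{\longrightarrow}}

\title[Quicksort with unreliable comparisons]{Quicksort with Unreliable Comparisons: Fluctuations for Every Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit laws of the number of inversions left by Quicksort for every dependence of the error probability on the length of the list. We also obtain the second-order term and the convergence of all exponential moments. This settles the questions on Quicksort raised by Alonso, Chassaing, Gillet, Janson, Reingold and Schott.
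\end{abstract}

\maketitle

\section{Introduction}

Run Quicksort on $n$ distinct keys in uniformly random order, and let each comparison give the wrong answer with probability $p$, independently of everything else. How badly sorted is the result? We measure this by the number $I(n,p)$ of inversions in the output, and we put
\[
X_{n,p}=\frac{I(n,p)}{n^2p}.
\]

Alonso, Chassaing, Gillet, Janson, Reingold and Schott \cite{A} proved that $X_{n,p}$ converges in law, together with its mean, in three regimes: to a variable $X_c$ if $p\to c>0$, to a variable $X_0$ if $p\to0$ and $np\to\infty$, and to a variable $X(\lambda)$ if $np\to\lambda\in(0,\infty)$. Their theorems give no rate. They left the convergence of higher moments open \cite[Remark 2.8]{A}, and for $np\to0$ they made two conjectures \cite[Remark 2.10]{A}. Moreover $X_{1/2}$ and $X_1$ are constants, so the fluctuations near $p=1/2$ and $p=1$ were not identified.

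Later work treats other algorithms or other error models, see for instance \cite{GP,HL,MG}. For the present model, the only later result we know is that of Gui and Shen \cite[Proposition 24]{GS}, who expand $\E I(n,p)$ to first order in $p$ for fixed $n$.

In this paper we cover all sequences $p=p(n)$. Changing every answer reverses the output, so $I(n,1-p)$ has the law of $\binom n2-I(n,p)$. We therefore \emph{assume throughout that $0<p\le1/2$}. In outline, we prove the following.
\begin{itemize}
\item If $np\to\infty$, then $X_{n,p}$ equals $X_p$ plus a mixed normal term of exact order $(np)^{-1/2}$. This reveals a further phase change, at $1/2-p\asymp n^{-1/2}$.
\item If $np$ is bounded below, the standardized tails are at most $e^{-\Omega(x\log\log x)}$, and this order is optimal. Hence all moments converge in the three regimes of \cite{A}.
\item If $np$ is bounded above, then uniformly for $0\le k<n$,
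\[
\Pb\bigl(I(n,p)\le k\bigr)=\Bigl(\frac{k+1}{n}\Bigr)^{2np}e^{O(np)}.
\]
Both conjectures on $np\to0$ follow.
\end{itemize}

Section \ref{S:results} contains the statements. In Section \ref{S:dec} we write $I(n,p)$ in terms of a martingale indexed by the sublists, and in Section \ref{S:exp} we prove general bounds for sums over the sublists. The three theorems are proved in Sections \ref{S:clt}, \ref{S:tail} and \ref{S:rare}.

\section{Results}\label{S:results}

The letter $K$ denotes positive constants, which may change from line to line and depend only on their subscripts. The variable $U$ is uniform on $[0,1]$, and $\cN$ is standard normal and independent of all other variables. Put
\[
q=1-2p,\qquad \theta=\frac{p(2-p)}{1+2p-2p^2},\qquad \kappa=\frac{3p(1-p)q}{1+2p-2p^2}.
\]
One checks directly that
\begin{equation}\label{const}
\kappa=3(\theta-p)=q(p+q\theta),\qquad \theta\le2p,\qquad pq\le\kappa\le3p.
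\end{equation}

\subsection{Case 1: $np\to\infty$}

To speak of a second-order term, we realize all list lengths on one probability space. Let the keys $x_1,x_2,\dots$ be independent and uniform on $[0,1]$. Let $\varepsilon_{ij}$, $i<j$, be independent Bernoulli($p$) variables, independent of the keys; a comparison of $x_i$ and $x_j$ errs if $\varepsilon_{ij}=1$. The pivot of a sublist is its first key, and partitioning preserves the order of the list. Then $I(n,p)$ is the number of inversions obtained from $x_1,\dots,x_n$.

Run the algorithm on the infinite list, and index the sublists by finite binary words: $\emptyset$ is the whole list, and $v0$, $v1$ are the left and right parts of $v$. Let $z_v$ be the pivot of $v$. A \emph{test key} $\xi$ has an independent uniform value $x$, and descends this tree for ever, being compared with the pivots on its way with new independent errors. Given the pivots, let $f_v(x)$ be the probability that a test key of value $x$ passes through $v$. Put
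\[
w_v=\int_0^1f_v(x)\,dx,\qquad U_v=\frac1{w_v}\int_0^{z_v}f_v(x)\,dx,
\]
so that
\begin{equation}\label{w}
w_\emptyset=1,\qquad w_{v0}=w_v(p+qU_v),\qquad w_{v1}=w_v-w_{v0}.
\end{equation}
The $U_v$ are independent and uniform (Lemma \ref{L:branch}), and the family $\cU=(U_v)_v$ determines the pivots. These definitions also make sense for $p=0$. With $\varphi(u)=(u-\frac12)^2-\frac1{12}$, set
\begin{equation}\label{Z}
Z_p=\sum_vw_v^2\varphi(U_v),\qquad X_p=\frac{\theta}{2p}+\frac\kappa pZ_p,\qquad X_0=1+3Z_0.
\end{equation}
We check in Section \ref{S:dec} that these are the limit variables of \cite{A}. The terms of $Z_p$ are centred and orthogonal, so $\Var Z_p\ge\Var\varphi(U)=1/180$.

Two independent test keys are \emph{inverted} if the left-to-right order of their paths is opposite to the order of their values. Let $g(\xi)$ be the probability of this event, given $\cU$ and the value and path of the first key $\xi$. Define
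\[
V_p=\frac1p\Var\bigl(g(\xi)\mid\cU\bigr)\quad(p>0),\qquad V_0=\frac13\sum_{v\ne\emptyset}w_v^3.
\]

\begin{thm}\label{T:clt}
If $np\ge1$, then for every $r\ge2$,
\begin{equation}\label{rate}
\|X_{n,p}-X_p\|_r\le K_r\,(np)^{-1/2}.
\end{equation}
If $np\to\infty$ and $p\to c\in[0,1/2]$, then
\begin{equation}\label{clt}
\Bigl(Z_p,\ \sqrt{np}\,(X_{n,p}-X_p)\Bigr)\tolaw\Bigl(Z_c,\ \sqrt{V_c}\,\cN\Bigr),
\end{equation}
with convergence of all moments. Furthermore, $V_c>0$ a.s., and $V_{1/2}=1/18$.
\end{thm}

Thus the order in \eqref{rate} is exact. For fixed $p$, \eqref{rate} with $r=4$ also gives $X_{n,p}\to X_p$ a.s. The corresponding refinement for the number of comparisons of error-free Quicksort is due to Neininger \cite{N}; see also \cite{GK,S}, and \cite{IN} for Quickselect.

Theorem \ref{T:clt} separates two sources of fluctuation of $I(n,p)$. The first pivots contribute $\kappa n^2Z_p$, and the other keys contribute a term of order $\sqrt{pn^3}$. These are comparable when $q^2np\asymp1$. This happens at $p\asymp1/n$, which is the transition found in \cite{A}, and once more near $p=1/2$.

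\begin{cor}\label{C:window}
Let $np\to\infty$ and $p\to c\in[0,1/2]$.
\begin{enumerate}
\item[(a)] If $q\sqrt n\to\infty$, then $(I(n,p)-\E I(n,p))/(\kappa n^2)\tolaw Z_c$.
\item[(b)] If $q\sqrt n\to\alpha\in[0,\infty)$, then
\[
\frac{I(n,p)-\E I(n,p)}{n^{3/2}}\tolaw\frac\alpha2\sum_v4^{-|v|}\varphi(U_v)+\frac16\,\cN .
\]
\end{enumerate}
\end{cor}

The series in (b) is bounded and not constant, so the limit is normal only for $\alpha=0$.

\subsection{Case 2: $np$ is bounded below}

Put $\sigma^2=\kappa^2n^4+pn^3$.

\begin{thm}\label{T:tail}
If $np\ge\delta>0$, then for all $x\ge3$,
\[
\Pb\bigl(|I(n,p)-\E I(n,p)|\ge x\sigma\bigr)\le K_\delta\exp\bigl(-x\log\log x/K_\delta\bigr).
\]
Consequently, in each of the three regimes of \cite{A}, $\E e^{tX_{n,p}}$ converges for every real $t$ to the moment generating function of the limit, and all moments converge. The same holds for the variables in Corollary \ref{C:window}.
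\end{thm}

The limit for $np\to\lambda$ has the following representation \cite[Section 2.3]{A}. Take the weights \eqref{w} with $p=0$ and, given these, let $\Pi_v$ be independent Poisson processes of intensity $\lambda$ on $[0,w_v]$. Then
\begin{equation}\label{poisson}
\lambda X(\lambda)\overset{\text{law}}=\sum_{v\neq\emptyset}\ \sum_{x\in\Pi_v}x.
\end{equation}
An exponential bound for its right tail is given in \cite[Theorem 6.5]{A}. The next result finds the order of both tails, and shows that $x\log\log x$ cannot be improved in Theorem \ref{T:tail}.

\begin{prop}\label{P:tails}
Fix $\lambda>0$. Then $\log\Pb(X(\lambda)\ge x)\sim-\lambda x\log\log x$ as $x\to\infty$, and $\Pb(X(\lambda)\le x)=\Theta(x^{2\lambda})$ as $x\to0$.
\end{prop}

\subsection{Case 3: $np$ is bounded above}

\begin{thm}\label{T:rare}
If $\lambda=np\le\Lambda$, then for every integer $k$ with $0\le k<n$,
\[
e^{-K_\Lambda\lambda}\Bigl(\frac{k+1}n\Bigr)^{2\lambda}\le\Pb\bigl(I(n,p)\le k\bigr)\le e^{K_\Lambda\lambda}\Bigl(\frac{k+1}n\Bigr)^{2\lambda}.
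\]
\end{thm}

\begin{cor}\label{C:rare}
Let $n\to\infty$, $np\to0$ and $2np\log n\to\beta\in[0,\infty]$.
\begin{enumerate}
\item[(a)] If $\beta=\infty$, then $2np\log(I(n,p)/n)\tolaw\log U$.
\item[(b)] If $0<\beta<\infty$, then $\Pb(I(n,p)=0)\to e^{-\beta}$. Given $I(n,p)>0$, the ratio $\log I(n,p)/\log n$ converges to the law with distribution function $(e^{\beta x}-1)/(e^\beta-1)$ on $[0,1]$.
\item[(c)] If $\beta=0$, then $\Pb(I(n,p)>0)\sim2np\log n$. Given $I(n,p)>0$, the same ratio converges in law to $U$.
\end{enumerate}
\end{cor}

By Lemma \ref{L:toll}, $I(n,p)>0$ exactly when some comparison errs. Hence (a) and (b) are the two conjectures of \cite[Remark 2.10]{A}; the limit in (b) was not specified there.

\begin{remark}
Every sequence $p(n)\in(0,1/2]$ has a subsequence along which $np\to\lambda\in(0,\infty)$, or to which Corollary \ref{C:window} or \ref{C:rare} applies. With the symmetry $p\leftrightarrow1-p$, the list of regimes is therefore complete.
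\end{remark}

\begin{remark}
In \cite[Theorem 2.6]{A}, the family $X(\lambda)$ is characterized by an identity
\[
X(\lambda)\overset{\text{law}}=U^2X(\lambda U)+(1-U)^2\widetilde X(\lambda(1-U))+\Theta(\lambda,U),
\]
under the assumption that $\lambda^\alpha\E X(\lambda)$ is bounded on bounded intervals for some $\alpha<1$. Whether this assumption is needed is left open there. It is needed, and $\alpha=1$ does not suffice: since $U^2/(\lambda U)+(1-U)^2/(\lambda(1-U))=1/\lambda$, the family $X(\lambda)+1/\lambda$ is another solution.
\end{remark}

\section{A martingale decomposition of the number of inversions}\label{S:dec}

Let $N_v$ be the number of keys among $x_1,\dots,x_n$ that belong to the sublist $v$, its pivot included. Exactly $n$ of the $N_v$ are nonzero, and the number of comparisons is $C_n=\sum_v(N_v-1)^+$. Splitting $v$ produces three parts: $v0$, the pivot, and $v1$. Let $t_v$ be the number of inverted pairs among the $N_v$ keys that lie in two different parts. Then $I(n,p)=\sum_vt_v$.

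\subsection{Two descriptions of the recursion}

The first description uses only ranks \cite[Section 3]{A}. Split the $n$ nonempty sublists one at a time, level by level. The \emph{past} records the ranks of the pivots already used and of the keys wrongly compared with them. Given the past, the waiting sublists are in independent uniformly random orders. So if the next sublist has size $m$, the rank $J$ of its pivot is uniform on $\{1,\dots,m\}$, and its $m-1$ comparisons err independently. The \emph{length} of a comparison is the absolute difference between the ranks of the key and the pivot within this sublist.

\begin{lem}\label{L:toll}
If the wrong comparisons at $v$ have lengths $d_1,\dots,d_s$, then
\[
\max_id_i\le t_v\le2\sum_id_i.
\]
\end{lem}

\begin{proof}
A misplaced key at distance $d$ is inverted with the pivot. Each of the $d-1$ keys between the two is inverted with this key if correctly placed, and with the pivot otherwise. This gives the lower bound. Inversions of these kinds number at most $\sum d_i$. Every other inversion counted by $t_v$ consists of two misplaced keys from opposite sides. Charge it to the one farther from the pivot, breaking ties arbitrarily; a key at distance $d$ is charged at most $d$ times.
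\end{proof}

The second description uses the values. Let $\cF_k$ be generated by the pivots $z_v$, $|v|<k$, and the index sets of the sublists $v$, $|v|\le k$. Put $\cU_k=(U_v)_{|v|<k}$.

\begin{lem}\label{L:branch}
Map the keys of each sublist $v$, $|v|=k$, by the distribution function of the density $f_v/w_v$. These sublists, with their internal error variables, are then independent copies of the original list, independent of $\cF_k$. In particular, the $U_v$ are independent and uniform. Given $\cU_k$, each $N_v$ with $|v|\le k$ can be coupled with a $\Bi(n,w_v)$ variable so that the two differ by at most $k$.
\end{lem}

\begin{proof}
Given the pivot of an i.i.d.\ list, the pairs (value, side) of the other keys are i.i.d. If the sides are revealed too, the values remain independent, each with its law conditioned on its side. The error variables between these keys have not been consulted. By induction, given $\cF_k$, the sublists of level $k$ are independent i.i.d.\ sequences with densities $f_v/w_v$. The distribution function preserves their order and sends $z_v$ to $U_v$. This proves the first two claims.

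Given $\cU_k$, along the path to $v$ each size $N_{ua}$ arises by discarding one of the $N_u$ keys, if there is one, and keeping the others independently with probability $w_{ua}/w_u$. Without the discards, of which there are at most $k$, the result would be $\Bi(n,w_v)$.
\end{proof}

We have $\E(w_0^2+w_1^2)=\frac12+\frac{q^2}6\le\frac23$, and hence $\E(N_0^2+N_1^2)\le(n-1)+\frac23(n-1)(n-2)\le\frac23n^2$, as in \cite[Lemma 3.3]{A}. By induction,
\begin{equation}\label{level}
\E\sum_{|v|=k}w_v^2\le(2/3)^k,\qquad \E\sum_{|v|=k}(N_v/n)^2\le(2/3)^k.
\end{equation}
Both sums are at most $1$. Thus the series $Z_p$ converges absolutely, a.s.\ and in every $L^r$, and the $L^r$ convergence is uniform in $p$. Also, level $k$ is nonempty with probability at most $n^2(2/3)^k$, and each level uses at most $n$ comparisons. Therefore
\begin{equation}\label{Cn}
\|C_n\|_r\le K_r\,n\log n.
\end{equation}

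\subsection{The martingale}

For two test keys, put $h_k(\xi,\xi')=\theta$ if their first $k$ steps agree. Otherwise let $h_k(\xi,\xi')$ be the indicator that they are inverted. Write $W=(U_\emptyset-\frac12)^2$. Given $U_\emptyset$, the keys take the same first step with probability $w_0^2+w_1^2=\frac12+2q^2W$. They are separated in the wrong order with probability
\begin{equation}\label{wrong}
p(1-p)\bigl(U_\emptyset^2+(1-U_\emptyset)^2\bigr)+2p^2U_\emptyset(1-U_\emptyset)=\tfrac p2+2pqW\in[p/2,p].
\end{equation}
So by \eqref{const},
\begin{equation}\label{h1}
\E(h_1\mid\cU)=\tfrac p2+2pqW+\theta(w_0^2+w_1^2)=\theta+2\kappa\varphi(U_\emptyset),
\end{equation}
and this is at most $3p$. Applying \eqref{h1} at each node gives
\begin{equation}\label{hk}
\E(h_k\mid\cU)=\theta+2\kappa Z_p^{(k)},\qquad\text{where } Z_p^{(k)}=\sum_{|v|<k}w_v^2\varphi(U_v).
\end{equation}
It also follows from \eqref{h1} that $X_p=w_0^2X_p'+w_1^2X_p''+\frac14+qW$, where $X_p'$ and $X_p''$ are the copies of $X_p$ in the two subtrees; for $p=0$ this is checked directly. This is the equation whose unique solution with finite mean is the limit in \cite[Theorems 2.1 and 2.2]{A}.

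Now define
\[
\Delta_v=t_v+\theta\left[\binom{N_{v0}}2+\binom{N_{v1}}2-\binom{N_v}2\right]+\frac\kappa3(N_v-1)^+,\qquad M=\sum_v\Delta_v.
\]
The binomial coefficients telescope, and we obtain
\begin{equation}\label{dec}
I(n,p)=\theta\binom n2-\frac\kappa3C_n+M.
\end{equation}
Given the past and $N_v=m$, the variable $\Delta_v$ has the law of $\Delta_\emptyset$ for a list of $m$ keys.

\begin{prop}\label{P:step}
For a list of $m\ge1$ keys,
\[
\Delta_\emptyset=\kappa(m-1)(m-2)\varphi(U_\emptyset)+D,
\]
where $\E(D\mid U_\emptyset)=0$ and, for all real $u$,
\begin{equation}\label{mgfD}
\log\E(e^{uD}\mid U_\emptyset)\le3pm^3u^2e^{2|u|m}.
\end{equation}
In particular, $\E\Delta_\emptyset=0$ and $\|D\|_r\le K_r\,m\sqrt{1+pm}$.
\end{prop}

\begin{proof}
Condition on $U_\emptyset$. As far as their first step is concerned, keys $2,\dots,m$ are independent test keys $\xi_i$. Since $\kappa/3=\theta-p$,
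\[
\Delta_\emptyset=\sum_{i=2}^m(\varepsilon_{1i}-p)+\sum_{2\le i<j\le m}\bigl(h_1(\xi_i,\xi_j)-\theta\bigr).
\]
Let $D'$ be the first sum, and $D''$ the second sum minus its conditional mean. By \eqref{h1}, $D=D'+D''$.

A variable $\eta\in[0,1]$ satisfies $\log\E e^{u(\eta-\E\eta)}\le\frac12u^2e^{|u|}\E\eta$. This gives $\log\E e^{uD'}\le\frac12pmu^2e^{|u|}$. For $D''$ we may assume $m\ge3$, and we use Hoeffding's averaging argument \cite{H63}. Put $\nu=\lfloor(m-1)/2\rfloor$. Then $D''$ is $\binom{m-1}2/\nu\le m$ times the average, over all choices of $\nu$ disjoint pairs, of a sum of $\nu$ independent centred copies of $h_1$. By Jensen's inequality, $\log\E e^{uD''}\le\frac34pm^3u^2e^{|u|m}$. The Cauchy--Schwarz inequality now yields \eqref{mgfD}. The moment bound follows on taking $u=\pm(m\sqrt{1+pm})^{-1}$.
\end{proof}

Thus the $\Delta_v$ are martingale differences, and
\begin{equation}\label{mean}
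\E I(n,p)=\theta\binom n2-\frac\kappa3\E C_n=\frac{\theta n^2}2+O(pn\log n)
\end{equation}
uniformly in $n\ge2$ and $p$. To first order in $p$, the exact identity is the formula of \cite{GS}.

\section{Bounds for sums over the sublists}\label{S:exp}

In this section we use the description by ranks, and we allow a more general model: the error probability of a comparison may be any function of its length with values in $[0,1/2]$. The first lemma is proved by an induction on Laplace transforms, in the manner of R\"osler \cite{R}.

\begin{lem}\label{L:sizes}
Let $S=\sum_v(N_v/n)^2$. For all $b>0$ and all integers $j\ge0$,
\[
\E e^{bS}\le\exp\bigl(8(e^b-1)\bigr),\qquad \E\sum_v\min(N_v,j)^2\le128\,jn.
\]
\end{lem}

\begin{proof}
Consider the split of a list of size $m\ge1$ into parts of sizes $m_0$ and $m_1$, and put $G=(1+\min(m_0,m_1))/m$. Given the pivot rank $J$, the size $m_0$ stochastically dominates $\Bi(J-1,\frac12)$. So for integers $l\ge0$,
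\[
\Pb(m_0<l)\le\frac1m\sum_{i\ge0}\Pb\bigl(\Bi(i,\tfrac12)<l\bigr)=\frac{2l}m,
\]
the sum being the mean waiting time for $l$ successes. The same holds for $m_1$. Hence $\Pb(G\le x)\le4x$, that is, $G$ stochastically dominates $U/4$. Note also that $m_0^2+m_1^2\le m\max(m_0,m_1)=m^2(1-G)$.

Put $A=8(e^b-1)$. Since $\E e^{-zU}\le(1+z/2)^{-1}$ for $z\ge0$, we have $\E e^{b-AG}\le1$. We show by induction on $m\le n$ that a run on $m$ keys satisfies
\[
\E\exp\Bigl(bn^{-2}\sum_vN_v^2\Bigr)\le e^{A\eta},\qquad\text{where }\eta=m^2/n^2\le1.
\]
This is trivial for $m=0$. For $m\ge1$, condition on the first split. The induction hypothesis and Jensen's inequality bound the left side by
\[
\E e^{b\eta+A\eta(1-G)}\le e^{A\eta}\bigl(\E e^{b-AG}\bigr)^\eta\le e^{A\eta}.
\]
Taking $m=n$ gives the first claim.

For the second, let $j\ge1$ and $\psi(s)=js^2/(s+j)$. Put $s_a=m_a+1$ and $s=s_0+s_1=m+1$. Then
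\[
\psi(s)-\psi(s_0)-\psi(s_1)=\sum_{a=0,1}\frac{j^2s_0s_1}{(s+j)(s_a+j)}\ge\frac{2j^2s_0s_1}{(s+j)^2}.
\]
Moreover $\E(s_0s_1)\ge\frac12sm\,\E G\ge s^2/32$. So the expectation of the left side is at least $\frac1{16}(js/(s+j))^2\ge\frac1{64}\min(m,j)^2$. Summed over all splits, the left side telescopes to at most $\psi(n+1)\le2jn$.
\end{proof}

\begin{lem}\label{L:transfer}
Let $Y_v$ be determined by the split of $v$, with $Y_v=0$ if $N_v=0$. If $\log\E(e^{2Y_v}\mid\text{past})\le b(N_v/n)^2$ at every split, then
\[
\E\exp\Bigl(\sum_vY_v\Bigr)\le\exp\bigl(4(e^b-1)\bigr).
\]
\end{lem}

\begin{proof}
The successive products of the factors $\exp(2Y_v-b(N_v/n)^2)$ form a supermartingale, so $\E e^{2\sum Y_v-bS}\le1$. By the Cauchy--Schwarz inequality, $\E e^{\sum Y_v}\le(\E e^{bS})^{1/2}$. Now apply Lemma \ref{L:sizes}.
\end{proof}

\section{Proofs of Theorem \ref{T:clt} and Corollary \ref{C:window}}\label{S:clt}

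Assume $np\ge1$. Put $\omega=\sqrt{pn^3}$ and $R=M-\kappa n^2Z_p$. By \eqref{Z} and \eqref{dec},
\[
\sqrt{np}\,(X_{n,p}-X_p)=\frac R\omega-\frac{\theta n/2+\kappa C_n/3}\omega.
\]
By \eqref{const} and \eqref{Cn}, the last term has $L^r$ norm at most $K_rn^{-1/2}\log n$. So it suffices to study $R/\omega$. We cut the tree at a fixed level $k$ (compare \cite{IN}), show that the lower part contributes little, and treat the upper part as a $U$-statistic.

\subsection{The lower levels}

Let $Z_{[v]}$ be the copy of $Z_p$ built from the subtree rooted at $v$, and put
\[
R_v=\sum_u\Delta_{vu}-\kappa N_v^2Z_{[v]},\qquad E_v=R_v-R_{v0}-R_{v1},
\]
where $u$ runs over all finite words. Then $R=R_\emptyset$, and $R_v=E_v=0$ when $N_v=0$. For a list of $m\ge1$ keys, Proposition \ref{P:step} gives
\[
E_\emptyset=D+\kappa(2-3m)\varphi(U_\emptyset)+\kappa\sum_{a=0,1}(N_a^2-m^2w_a^2)Z_{[a]}.
\]
Here $Z_{[a]}$ is centred and independent of $(N_a,w_a)$, and $\|N_a-mw_a\|_r\le K_r\sqrt m$. As $\kappa\le3p$, we get $\E E_\emptyset=0$ and $\|E_\emptyset\|_r\le K_rm\sqrt{1+pm}$.

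By Lemma \ref{L:branch}, given $\cF_k$ the variables $E_v$, $|v|=k$, are independent and of this form with $m=N_v$. For $r\ge2$, independent centred variables satisfy $\|\sum\eta_i\|_r^2\le K_r\sum\|\eta_i\|_r^2$, by the Marcinkiewicz--Zygmund and Minkowski inequalities. Therefore
\[
\E\Bigl(\Bigl|\sum_{|v|=k}E_v\Bigr|^r\Bigm|\cF_k\Bigr)\le K_r\Bigl(np\sum_{|v|=k}N_v^2\Bigr)^{r/2}\le K_r\,\omega^r\sum_{|v|=k}(N_v/n)^2.
\]
Use \eqref{level}, and sum the $L^r$ norms over the levels $k,k+1,\dots$. This gives
\begin{equation}\label{lower}
\Bigl\|\sum_{|v|=k}R_v\Bigr\|_r\le K_r\,\omega\,(2/3)^{k/r}.
\end{equation}
The case $k=0$ proves \eqref{rate}.

Next let $R^{(k)}=\sum_{|v|<k}\Delta_v-\kappa n^2Z_p^{(k)}$. Then
\[
R-R^{(k)}=\sum_{|v|=k}R_v+\kappa\sum_{|v|=k}(N_v^2-n^2w_v^2)Z_{[v]}.
\]
The terms of the last sum are orthogonal. The binomial coupling in Lemma \ref{L:branch} yields
\[
\E\bigl((N_v^2-n^2w_v^2)^2\mid\cU_k\bigr)\le Kn^3w_v^3+K_kn^2.
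\]
Together with \eqref{level} and \eqref{lower}, this shows that
\begin{equation}\label{trunc}
\|R-R^{(k)}\|_2/\omega\le K(2/3)^{k/2}+K_kn^{-1/2}.
\end{equation}

\subsection{The conditional variance}

Fix $k\ge1$, and put
\[
g_k(\xi)=\E\bigl(h_k(\xi,\xi')\mid\xi,\cU\bigr),\qquad \mu_k=\E(h_k\mid\cU),\qquad V_p^{(k)}=\frac1p\Var(g_k(\xi)\mid\cU).
\]
Put also $V_0^{(k)}=\frac13\sum_{1\le|v|\le k}w_v^3$, with the weights for $p=0$. These quantities depend on $\cU$ only through $\cU_k$. If neither key meets an error in its first $k$ steps, then $h_k\le\theta$. Hence
\begin{equation}\label{muk}
\mu_k\le(2k+2)p.
\end{equation}

\begin{lem}\label{L:var}
Fix the values $U_v\in(0,1)$, $|v|<k$. If $p\to c\in[0,1/2]$, then $V_p^{(k)}\to V_c^{(k)}$.
\end{lem}

\begin{proof}
By induction on $|v|$, the functions $f_v$ converge boundedly a.e., and the pivots $z_v$ converge, to their values at $c$. Indeed, the limit of $f_v$ is positive on an interval and zero elsewhere, so its $U_v$-quantile is unique. If $\xi$ has value $x$ and its first $k$ steps form the word $y$, then
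\begin{equation}\label{gk}
g_k(\xi)=\theta w_y+\sum_{y'<y}\int_x^1f_{y'}+\sum_{y'>y}\int_0^xf_{y'},
\end{equation}
where words of length $k$ are ordered lexicographically. The pair $(x,y)$ has density $f_y(x)$. For $c>0$ the claim follows by bounded convergence.

Let $c=0$. By \eqref{muk}, it suffices to find the limit of $\E(g_k^2\mid\cU)/p$. If $\xi$ meets no error in its first $k$ steps, then $g_k\le(k+2)p$. It meets two or more errors with probability at most $k^2p^2$. Both cases are negligible. A single error at a prescribed step has probability $p(1-p)^{k-1}$.

In the limit, $f_v$ is the indicator of an interval $B_v$ of length $w_v$, which $z_v$ divides into $B_{v0}$ and $B_{v1}$. A key $x\in B_v$ whose only error occurs at $v$ ends in the interval of level $k$ adjacent to $z_v$ on the wrong side. For such a key, \eqref{gk} tends to $|x-z_v|$. By bounded convergence the required limit is
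\[
\sum_{|v|<k}\int_{B_v}(x-z_v)^2\,dx=\frac13\sum_{|v|<k}(w_{v0}^3+w_{v1}^3)=V_0^{(k)}.\qedhere
\]
\end{proof}

As $k\to\infty$, we have $V_c^{(k)}\to V_c$ a.s. This is clear for $c=0$. For $c>0$, it holds because $|g_k-g|\le\max_{|y|=k}w_y\le(1-c)^k$.

\subsection{The upper levels}

Let $np\to\infty$ and $p\to c$, with $k$ fixed. Let $\tau$ be the largest index of a pivot $z_v$ with $|v|<k$. By \eqref{w}, these nodes have $w_v\ge\prod_{|u|<k}\min(U_u,1-U_u)$. So the coupling in Lemma \ref{L:branch} shows that $\tau$ is tight, uniformly in $p$.

Reveal the keys one at a time, key $j$ together with the $\varepsilon_{ij}$, $i<j$. Then $\tau$ is a stopping time. Given the history up to $\tau$, which determines $\cU_k$, the later keys and their first $k$ steps are independent test keys $\xi_j$.

By telescoping,
\[
\sum_{|v|<k}\Delta_v=\Bigl[\sum_{|v|<k}t_v+\theta\sum_{|v|=k}\binom{N_v}2\Bigr]-\theta\binom n2+O(kn).
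\]
Each pair $i<j\le n$ contributes a number in $[0,1]$ to the bracket, and this number is $h_k(\xi_i,\xi_j)$ if $i>\tau$. With \eqref{hk}, we obtain
\[
R^{(k)}=\sum_{\tau<i<j\le n}\bigl(h_k(\xi_i,\xi_j)-\mu_k\bigr)+O\bigl((\tau+k)n\bigr).
\]
The error is $o(\omega)$ in probability, because $\omega=n\sqrt{np}$. By Hoeffding's decomposition \cite{H48}, the double sum equals
\[
(n-\tau-1)\sum_{\tau<i\le n}\bigl(g_k(\xi_i)-\mu_k\bigr)
\]
plus a sum over the pairs of conditionally orthogonal terms, each with second moment at most $\E(h_k^2\mid\cU)\le\mu_k$. By \eqref{muk}, the latter sum has second moment at most $K_kpn^2=o(\omega^2)$.

Fix the values of $\tau$ and $\cU_k$. The variables $(g_k(\xi_i)-\mu_k)/\sqrt{np}$ are independent, centred, and bounded by $(np)^{-1/2}\to0$. Their variances have a sum tending to $V_c^{(k)}$, by Lemma \ref{L:var}. By Lindeberg's theorem, their sum is asymptotically normal with variance $V_c^{(k)}$. Since $\tau$ is tight and the law of $\cU_k$ does not depend on $p$, we may integrate the conditional characteristic functions, and we get
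\[
\bigl(Z_p^{(k)},R^{(k)}/\omega\bigr)\tolaw\Bigl(Z_c^{(k)},\sqrt{V_c^{(k)}}\,\cN\Bigr).
\]

\subsection{End of the proofs}

Let $k\to\infty$. The right side of the last display tends a.s.\ to $(Z_c,\sqrt{V_c}\,\cN)$. The truncation errors on the left are controlled by \eqref{level} and \eqref{trunc}. This proves \eqref{clt}. Both coordinates are bounded in every $L^r$, so the moments converge.

Clearly $V_0>0$. Let $c>0$ and $\epsilon>0$. Given $\cU$, with positive probability $\xi$ has value below $\epsilon$ and starts with $k$ left steps. Any key inverted with $\xi$ then has at least one of these two properties, so $g(\xi)\le\epsilon+(1-c)^k$. Thus $g$ has essential infimum $0$. Its conditional mean is at least $c/2$ by \eqref{wrong}, and so $V_c>0$.

For $c=1/2$, the path of $\xi$ is the binary expansion of a uniform variable $y$ independent of the value $x$. Then $g=x(1-y)+y(1-x)=\frac12-2(x-\frac12)(y-\frac12)$ has variance $1/36$, so $V_{1/2}=1/18$. Theorem \ref{T:clt} is proved.

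For Corollary \ref{C:window}, use \eqref{mean} to write
\[
I(n,p)-\E I(n,p)=\kappa n^2Z_p+\omega\bigl(\sqrt{np}\,(X_{n,p}-X_p)+o(1)\bigr).
\]
In case (a), $\kappa n^2/\omega\ge q\sqrt{np}\to\infty$, whether $c<1/2$ or $c=1/2$. In case (b), $c=1/2$, $\kappa\sqrt n\to\alpha/2$ and $\omega/n^{3/2}\to2^{-1/2}$. Both claims now follow from \eqref{clt}. \qed

\section{Proofs of Theorem \ref{T:tail} and Proposition \ref{P:tails}}\label{S:tail}

We recall Hoeffding's lemma \cite{H63}: if $\eta$ lies in an interval of length $l$, then $\log\E e^\eta\le\E\eta+l^2/8$.

\subsection{The uniform bound}

Let $u=t/\sigma$, so that $|u|n\le|t|/\sqrt\delta$. Apply Proposition \ref{P:step}, and Hoeffding's lemma to the term containing $\varphi$. For a sublist of size $m\le n$ this gives
\[
\log\E(e^{2u\Delta_v}\mid\text{past})\le u^2\kappa^2m^4+12pm^3u^2e^{4|u|m}\le b\,(m/n)^2,
\]
where $b=12t^2e^{4|t|/\sqrt\delta}$. By Lemma \ref{L:transfer}, $\E e^{tM/\sigma}\le\exp(4e^b)$. Take $t=\pm\frac{\sqrt\delta}8\log\log x$. Then $b\le\log x$ for $x\ge K_\delta$, and Markov's inequality yields
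\[
\Pb\bigl(|M|\ge(x-1)\sigma\bigr)\le2\exp\Bigl(4x-\tfrac{\sqrt\delta}8(x-1)\log\log x\Bigr).
\]
By \eqref{dec}, $|I(n,p)-\E I(n,p)-M|\le\kappa n^2\le\sigma$. The tail bound follows, after increasing $K_\delta$ to cover small $x$.

By \eqref{const} and \eqref{mean}, $\E X_{n,p}\le1$ and $\sigma/(n^2p)\le\sqrt{9+1/\delta}$. So for each real $t$, $\E e^{2tX_{n,p}}$ is bounded over $np\ge\delta$. (For $p>1/2$, which is allowed in \cite{A}, simply $X_{n,p}\le1$.) Hence $e^{tX_{n,p}}$ and all powers of $X_{n,p}$ are uniformly integrable, and the convergence in law proved in \cite{A} implies convergence of their expectations. In Corollary \ref{C:window} the normalizations are of order $\sigma$, and the same argument applies. \qed

\subsection{The tails of $X(\lambda)$}

Let $\Xi$ be the right side of \eqref{poisson}. For $p=0$ we have $N_v/n\to w_v$ a.s., so Fatou's lemma and Lemma \ref{L:sizes} give $\E\exp(b\sum w_v^2)\le\exp(8e^b)$. For $t>0$ and $0\le x\le1$ we have $e^{tx}-1\le xe^t$. By Campbell's formula,
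\[
\E e^{t\Xi}=\E\exp\Bigl(\lambda\sum_{v\ne\emptyset}\int_0^{w_v}(e^{tx}-1)\,dx\Bigr)\le\exp\bigl(8e^{\lambda e^t/2}\bigr).
\]
The choice $\lambda e^t=\log y$ gives $\log\Pb(\Xi\ge y)\le-y\log\log y+O(y)$ as $y\to\infty$.

Conversely, fix $\epsilon\in(0,1/2)$, and put $k=\lceil y/\log y\rceil$ and $\nu=\lceil y/(1-2\epsilon)\rceil$. With probability $(\epsilon/k)^k=e^{-O(y)}$, the first $k$ variables $U_v$ on the leftmost branch exceed $1-\epsilon/k$. In that case $k$ nodes $v\neq\emptyset$ have $w_v\ge1-\epsilon$. The total number of points of their processes $\Pi_v$ in $(1-2\epsilon,1-\epsilon)$ is Poisson with mean $\lambda\epsilon k$. It equals $\nu$ with probability at least
\[
e^{-\lambda\epsilon k}(\lambda\epsilon k/\nu)^\nu=\exp\bigl(-\nu\log\log y-O(y)\bigr),
\]
and then $\Xi\ge y$. Letting $\epsilon\to0$ and putting $y=\lambda x$ proves the first claim.

For the left tail, apply Theorem \ref{T:rare}, proved below, with $p=\lambda/n$ and $k=\lfloor\lambda xn\rfloor$, and let $n\to\infty$. This gives the claim at continuity points $x<1/\lambda$, and then at all $x<1/\lambda$ by right continuity. \qed

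\section{Proofs of Theorem \ref{T:rare} and Corollary \ref{C:rare}}\label{S:rare}

Write $I=I(n,p)$. We may assume that $\Lambda$ is a positive integer. By Lemma \ref{L:toll}, the event $I\le k$ requires all comparisons of length greater than $k$ to be correct. We shall see that there are about $2n\log(n/(k+1))$ of these, and that the shorter comparisons do little harm.

\subsection{A change of measure}

Fix an integer $0\le j<n$, and call a comparison \emph{long} if its length exceeds $j$. Let $L$ be the number of long comparisons, and $A_j$ the event that none of them errs. Let $\Q_j$ be the law of the run in which long comparisons are always correct, while the others err with probability $p$. Write $\E_j$ for its expectation. Section \ref{S:exp} applies to $\Q_j$.

A run is described by the pivot rank and the set of errors at each split. The probability of a run in $A_j$ is $(1-p)^L$ times its probability under $\Q_j$. So for every event $B$,
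\begin{equation}\label{change}
\Pb(A_j\cap B)=\E_j\bigl((1-p)^L\mathbf 1_B\bigr).
\end{equation}

In error-free Quicksort, two keys at rank distance $d$ are compared with probability $2/(d+1)$. Its mean number of long comparisons on $m$ keys is thus
\[
\ell_j(m)=\sum_{d>j}\frac{2(m-d)^+}{d+1}.
\]
With $H_n$ the harmonic numbers, we have, uniformly in $0\le j<n$,
\begin{equation}\label{ell}
\ell_j(n)=2(n+1)(H_n-H_{j+1})-2(n-1-j)=2n\log\frac n{j+1}+O(n).
\end{equation}

\begin{lem}\label{L:long}
If $np\le\Lambda$, then $\E_j\exp\bigl(\Lambda|L-\ell_j(n)|/n\bigr)\le K_\Lambda$.
\end{lem}

\begin{proof}
Write $\ell=\ell_j$. Let $L_v$ count the long comparisons at $v$, and put
\[
\Gamma_v=L_v+\ell(N_{v0})+\ell(N_{v1})-\ell(N_v),
\]
so that $L-\ell(n)=\sum_v\Gamma_v$. Condition on the past, with $N_v=m\ge1$. If $m_0+m_1=m-1$, then
\[
0\le(m-d)^+-(m_0-d)^+-(m_1-d)^+\le d+1,
\]
since this counts the intervals $[i,i+d]\subset[1,m]$, $i$ an integer, that contain $m_0+1$. Hence $|\Gamma_v|\le2m$.

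The count $L_v$ depends only on $m$ and the pivot rank $J$. If the two sizes were $J-1$ and $m-J$, then $\Gamma_v$ would have mean zero, by the recursion for error-free Quicksort. Each error shifts the sizes by one. As $0\le\ell(i+1)-\ell(i)\le i$, such a shift changes $\Gamma_v$ by at most $m$. The mean number of errors is at most $pm$, so
\[
|\E_j(\Gamma_v\mid\text{past})|\le pm^2\le\Lambda m^2/n.
\]
By Hoeffding's lemma, for either sign $Y_v=\pm\Lambda\Gamma_v/n$ satisfies the hypothesis of Lemma \ref{L:transfer} with $b=10\Lambda^2$. The result follows.
\end{proof}

\subsection{The upper bound}

Take $j=k$. By Lemma \ref{L:toll}, \eqref{change} and Jensen's inequality,
\[
\Pb(I\le k)\le\Pb(A_k)\le\E_ke^{-pL}\le e^{-p\ell_k(n)}\Bigl(\E_ke^{-\Lambda(L-\ell_k(n))/n}\Bigr)^{\lambda/\Lambda}.
\]
Lemma \ref{L:long} and \eqref{ell} give the upper bound of the theorem.

\subsection{The lower bound}

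Take $j=\lfloor k/(1024\Lambda)\rfloor$, so that $(k+1)/(1024\Lambda)\le j+1\le k+1$. Each split has at most two comparisons of any given length. By Lemma \ref{L:toll}, $\E_j(t_v\mid\text{past})\le4p\min(N_v,j)^2$. Lemma \ref{L:sizes} then gives $\E_jI\le512\lambda j$, and so
\[
\Q_j(I>k)\le\frac{512\lambda j}{k+1}\le\frac\lambda{2\Lambda}\le\frac12.
\]
With Lemma \ref{L:long}, it follows that
\[
\E_j(L\mid I\le k)\le\ell_j(n)+2\E_j|L-\ell_j(n)|\le\ell_j(n)+K_\Lambda n.
\]
By \eqref{change} and the conditional Jensen inequality,
\[
\Pb(I\le k)\ge\Q_j(I\le k)\,(1-p)^{\E_j(L\mid I\le k)}\ge e^{-\lambda/\Lambda}(1-p)^{\ell_j(n)+K_\Lambda n}.
\]
Finally, $\log(1-p)\ge-p-p^2$ and $p^2\ell_j(n)\le p^2n^2\le\Lambda\lambda$. So \eqref{ell} yields the lower bound, and Theorem \ref{T:rare} is proved. \qed

\subsection{The limit laws}

Put $\beta_n=2\lambda\log n$, where $\lambda=np\to0$. For (a), fix $y<0$ and take $k=\lfloor ne^{y/(2\lambda)}\rfloor$. Then $k<n$, and $k\to\infty$ because $(\beta_n+y)/(2\lambda)\to\infty$. Theorem \ref{T:rare} gives $\Pb(2\lambda\log(I/n)\le y)\to e^y$.

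For (b) and (c), the same theorem gives, for fixed $0<x<1$,
\[
\Pb(I=0)=e^{-\beta_n+O(\lambda)},\qquad\Pb(I\le n^x)=e^{-(1-x)\beta_n+O(\lambda)}.
\]
Since $\lambda=o(\beta_n)$, both claims follow. \qed

\section{Concluding remarks}

The bound \eqref{rate} implies a rate $O((np)^{-1/2})$ in every Wasserstein metric $d_r$ with $r<\infty$. It is exact for the coupling used here, but the laws themselves may be closer: when $np\to\lambda$, the limiting variance exceeds that of $X_0$ by only $1/(3\lambda)$. We have not determined the optimal rate for the laws. The conjecture on merge sort at the end of \cite{A} concerns a different algorithm, and is not addressed here.

\begin{thebibliography}{99}

\bibitem{A} L. Alonso, P. Chassaing, F. Gillet, S. Janson, E. M. Reingold and R. Schott, Quicksort with unreliable comparisons: a probabilistic analysis. \emph{Combin. Probab. Comput.} \textbf{13} (2004), 419--449. Numbering as in arXiv:math/0312437.

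\bibitem{GP} B. Geissmann and P. Penna, Inversions from sorting with distance-based errors. \emph{SOFSEM 2018}, Lecture Notes in Comput. Sci. \textbf{10706}, 508--522.

\bibitem{GK} R. Gr\"ubel and Z. Kabluchko, A functional central limit theorem for branching random walks, almost sure weak convergence, and applications to random trees. arXiv:1410.0469.

\bibitem{GS} Z. Gui and W. Shen, How much does one wrong answer cost? Error propagation in constraint pruning with noisy LLM oracles. arXiv:2610.25739.

\bibitem{HL} P. Hadjicostas and K. B. Lakshmanan, Recursive merge sort with erroneous comparisons. \emph{Discrete Appl. Math.} \textbf{159} (2011), 1398--1417.

\bibitem{H48} W. Hoeffding, A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} \textbf{19} (1948), 293--325.

\bibitem{H63} W. Hoeffding, Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

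\bibitem{IN} J. Ischebeck and R. Neininger, On fine fluctuations of the complexity of the QuickSelect algorithm. arXiv:2403.07685.

\bibitem{MG} L. Maystre and M. Grossglauser, Just sort it! A simple and effective approach to active preference learning. \emph{Proc. 34th International Conference on Machine Learning}, 2017.

\bibitem{N} R. Neininger, Refined Quicksort asymptotics. \emph{Random Structures Algorithms} \textbf{46} (2015), 346--361.

\bibitem{R} U. R\"osler, A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.} \textbf{25} (1991), 85--100.

\bibitem{S} H. Sulzbach, On martingale tail sums for the path length in random trees. arXiv:1412.3508.

\end{thebibliography}

\end{document}
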